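\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newenvironment{prf}[1][]{\par\noindent{\bf Proof#1:}\ }{\hfill$\blacksquare$\par\vspace{11pt}}

\newcommand{\pp}[1]{{\bf(P#1)}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eR}{\mathbb R}
\newcommand{\Tor}{\mathbb T}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Acal}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tcov}{t_{\rm cov}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The cover time of the two-dimensional random geometric graph}
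\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ independent uniform points on the two-dimensional unit torus and join the pairs at distance at most $r$, where $\pi nr^2/\ln n\to c\in(0,\infty)$. We determine the cover time of the largest component up to a factor $1+o(1)$. For $c>1$ it is $\varphi(c)\,n\ln n$ with an explicit function $\varphi$. This settles the case left open by Cooper and Frieze, who found the constant $c\ln(c/(c-1))$ in every dimension $d\ge3$. The constant in dimension two is strictly larger. We also find the asymptotics for $c=1$ and for every $c<1$. In particular, the cover time is asymptotic to $n\ln n\ln\ln n$ at the moment the graph becomes connected, and to $2c(1-c)\,n\ln^2n$ when $5/8\le c<1$.
\end{abstract}

\section{Introduction and statement of results}

Let $X_1,\dots,X_n$ be independent uniform points of the torus $\Tor:=\eR^2/\mathbb Z^2$. The {\em random geometric graph} $G=G(n,r)$ has these points as vertices, two of them being adjacent when their distance is at most $r$. We write $G^*$ for its largest component and put $\lambda:=\pi nr^2$. The {\em cover time} $\tcov(H)$ of a connected graph $H$ is the expected number of steps that simple random walk needs to visit all vertices, maximised over the starting vertex. We write $Y_n\sim y_n$ if $Y_n/y_n\to1$ in probability, and ``w.h.p.'' means with probability tending to one. Our main result concerns the range in which $G$ is connected w.h.p.

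\begin{theorem}\label{thm:main}
If $\lambda/\ln n\to c\in(1,\infty)$ then $\tcov(G^*)\sim\varphi(c)\,n\ln n$, where
\[
\varphi(c):=\max_{0<a\le c}\Big(1-c+a-a\ln\frac ac\Big)\Big(\frac ca+\frac2c\Big).
\]
\end{theorem}

Cooper and Frieze~\cite{CF} proved that on the torus of dimension $d\ge3$, with average degree $c\ln n$ and $c>1$, the cover time is asymptotic to $c\ln(c/(c-1))\,n\ln n$. Their theorem excludes $d=2$, and to our knowledge that case has remained open. Deleting the term $2/c$ from the definition of $\varphi$ gives exactly their constant, with the maximum at $a=c-1$. Their formula is therefore false in dimension two for every $c>1$. For instance $\varphi(2)\approx2.185$, whereas $2\ln2\approx1.386$.

We can also follow the cover time through the connectivity threshold.

\begin{theorem}\label{thm:window}
If $x:=\lambda-\ln n=o(\ln n)$ then $\tcov(G^*)\sim h\,n\ln n$, where
\[
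h:=\begin{cases}
\ln\ln n-\ln(1+x)&\text{if }x\ge0,\\
\ln\ln n+|x|&\text{if }-3\ln\ln n\le x<0,\\
2|x|-2\ln\ln n&\text{if }x<-3\ln\ln n.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:hit}
Let $\rho_n$ be the least $r$ for which $G(n,r)$ is connected. Then
$\tcov(G(n,\rho_n))\sim n\ln n\ln\ln n$.
\end{corollary}

For $c<1$ the constant comes from an extremal problem in the plane. Regard a closed set $K\subseteq\eR^2$ with bounded complement as a graph, by joining points at distance at most $1$. We call $K$ a {\em $k$-trap} if this graph has a path $v_0v_1v_2\dots$ that tends to infinity, has all its edges shorter than $1$, and contains at least $k$ bridges of the graph. Put
\[
a_k:=\inf\{\area(\eR^2\setminus K)/\pi:K\text{ is a $k$-trap}\}.
\]

\begin{theorem}\label{thm:below}
If $\lambda/\ln n\to c\in(0,1)$ then $\tcov(G^*)\sim\psi(c)\,n\ln^2n$, where
\[
\psi(c):=c\max_{k\ge1}k(1-ca_k)\in(0,\infty).
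\]
For $5/8\le c<1$ we have $\psi(c)=2c(1-c)$.
\end{theorem}

Earlier results in dimension two give orders of magnitude. Avin and Ercal~\cite{AE} showed, for the unit square, that the cover time is $\Theta(n\ln n)$ when $c$ is large. Martinez and Mitsche~\cite{MM} obtained this order for radii any constant factor above the connectivity threshold, and the order $n\ln^2n$ for the supercritical giant component at radii a constant factor below it. For the two-dimensional lattice torus the constant was found by Dembo, Peres, Rosen and Zeitouni~\cite{DPRZ}.

Our starting point is the idea with which Krivelevich and M\"uller~\cite{KM}, building on~\cite{DMP}, found the hitting radius for Hamiltonicity (see also~\cite{BBKMW}, from which we borrow the words ``sea'' and ``far''). One dissects space into cells much smaller than $r$. Locally, the cells with few points can only occupy a limited area. This forces the other cells to form a locally well connected giant component, and whatever is cut off from it to lie in small, widely separated clusters. In~\cite{KM} this structure carries a Hamilton cycle. Here it carries electrical current.

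For $c>1$ we show that the resistance from a vertex $u$ to the bulk of the graph has two parts of the same order. The edges at $u$ contribute the reciprocal of its degree, as they do in higher dimensions~\cite{LRH}. The scales between $r$ and $1$ together contribute $2/(c^2\ln n)$. We estimate the second part by smoothing cell averages, using an interpolation of Burago, Ivanov and Kurylev~\cite{BIK}. These estimates determine the expected maximum of the Gaussian free field, the lower bound coming from a comparison with branching random walk, as for the lattice field~\cite{BZ}. A theorem of Zhai then gives the cover time. In Section~\ref{sec:ext} we turn to $c\le1$, where the cut-off clusters decide the answer.

\section{The proof}

Throughout, $\ell:=\ln n$ and $\lambda/\ell\to c\in(0,\infty)$. We write $d_u$ for the degree of $u$, $B(y,t)$ for a closed disc, and $A^{+t}$ for the set of points within distance $t$ of $A$.

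Let $H$ be a connected graph with effective resistances $R(u,v)$, and put $\Ecal(f):=\sum_{uv\in E(H)}(f(u)-f(v))^2$ for $f:V(H)\to\eR$. The {\em Gaussian free field} $\gamma$ is the centred Gaussian vector that vanishes at a chosen vertex and satisfies $\Ee(\gamma_u-\gamma_v)^2=R(u,v)$. Its density is proportional to $e^{-\Ecal/2}$, so every linear functional $\Lambda$ that vanishes on constants satisfies
\begin{equation}\label{eq:dual}
\Var\Lambda(\gamma)=\sup_{\Ecal(f)\le1}\Lambda(f)^2=\sup_f\big(2\Lambda(f)-\Ecal(f)\big).
\end{equation}
The quantity $M(H):=\Ee\max_u\gamma_u$ does not depend on the chosen vertex. The following result of Zhai sharpens theorems of Ding, Lee and Peres~\cite{DLP} and of Ding~\cite{Ding}.

\begin{theorem}[\cite{Zhai}]\label{thm:zhai}
There is an absolute constant $C$ with the following property. Let $H$ be connected with $m$ edges, let $M:=M(H)$ and $R:=\max_{u,v}R(u,v)$, and let $\tau$ be the time at which simple random walk from any given vertex has visited all vertices. Then for all $y\ge C$,
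\[
\Pee\big[\,|\tau-mM^2|\ge m(M\sqrt{yR}+yR)\,\big]\le Ce^{-y/C}.
\]
\end{theorem}

In particular $\tcov(H)=(1+o(1))mM^2$ whenever $R=o(M^2)$. We use two standard facts to estimate $M$. If $(Y_u)$ is a centred Gaussian vector with variances $\sigma_u^2$ and $t\ge0$, then integrating the union bound gives
\begin{equation}\label{eq:union}
\sum_ue^{-t^2/(2\sigma_u^2)}\le1\quad\Longrightarrow\quad\Ee\max_uY_u\le t+2\max_u\sigma_u.
\end{equation}
If $(Z_u)$ is another centred Gaussian vector and $\Ee(Y_u-Y_v)^2\ge\Ee(Z_u-Z_v)^2$ for all $u,v$, then $\Ee\max Y_u\ge\Ee\max Z_u$. This is the Sudakov--Fernique inequality.

Fix a small $\eta>0$ and put $L:=\lceil\ln\ln n\rceil$. Constants implied by $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ may depend on $c$ and $\eta$. We write $o_\eta(1)$ for a quantity that tends to zero when first $n\to\infty$ and then $\eta\to0$.

Dissect $\Tor$ into square {\em cells} of side $s:=1/\lceil\sqrt2/(\eta r)\rceil$. Let $N_q$ be the number of vertices in the cell $q$, and let $\mu:=ns^2=\Theta(\ell)$ be its mean. We call $q$ {\em typical} if $|N_q-\mu|\le\eta\mu$, {\em dense} if $N_q\ge\eta\mu$, and {\em sparse} if it is not dense. Two cells, possibly equal, are {\em close} if their centres are within distance $(1-\eta)r$. Points in close cells are within distance $r$. Conversely, points within distance $r':=(1-2\eta)r$ lie in close cells.

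Let $\Dcal$ be the graph on the dense cells in which close cells are joined. Its largest component is the {\em sea}, and its other components are {\em islands}. A cell is {\em far} if it is not close to any cell of the sea, and a vertex is far if its cell is. Note that islands consist of far cells. We need the following properties.

\begin{enumerate}
\item[\pp1] Every cell contains $O(\ell)$ vertices, and every disc of radius $Lr$ meets $O(1)$ atypical cells.
\item[\pp2] There is a family of rectangles made of cells, called {\em boxes}, with sides $O(r)$ and mutual distances greater than $10r$. Each box contains an atypical cell. All cells outside the boxes are typical and belong to the sea.
\item[\pp3] Any two sea cells at distance $O(r)$ are joined in $\Dcal$ by a path with $O(1)$ edges.
\item[\pp4] If $c>1$ then no cell is far. If $c=1$ then the union of the far cells in any box has diameter at most $r/8$.
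\item[\pp5] The far cells in any box can be covered by $C_0$ discs of radius $r$, where $C_0$ depends on $c$ but not on $\eta$.
\end{enumerate}

\begin{proposition}\label{prop:struct}
For every sufficiently small fixed $\eta>0$, properties \pp1--\pp5 hold w.h.p.
\end{proposition}

Suppose these properties hold. The vertices that are not far then lie in a single component of $G$. Every other component lies inside one box, so this component is $G^*$. The boxes contain $O(n/L^2)$ vertices in total, and all degrees are $O(\ell)$. Since $|E(G)|\sim n\lambda/2$ by Chebyshev's inequality, we get $|E(G^*)|\sim n\lambda/2$.

For a function $f$ on $V(G^*)$, let $f_q$ denote its average over the vertices of the cell $q$. For each cell $q$ choose a nearest sea cell $q^*$, and define
\[
F(y):=f_{q^*}\quad(y\in q),\qquad\bar f:=\int_\Tor F.
\]
Let $\gamma$ be the free field of $G^*$, and put $M:=M(G^*)$ and $\sigma_u^2:=\Var(\gamma_u-\bar\gamma)$. Then $M=\Ee\max_u(\gamma_u-\bar\gamma)$ and $R(u,v)\le(\sigma_u+\sigma_v)^2$. Hence Theorem~\ref{thm:zhai} gives
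\begin{equation}\label{eq:reduce}
\tcov(G^*)\sim\tfrac12n\lambda M^2\qquad\text{provided that }\max_u\sigma_u=o(M)\text{ w.h.p.}
\end{equation}
The other main ingredient is deterministic.

\begin{theorem}\label{thm:det}
If \pp1--\pp5 hold then, uniformly over vertices $u,v$ of $G^*$:
\begin{enumerate}
\item[(i)] if $u$ is not far then $\sigma_u=O(\ell^{-1/2})$;
\item[(ii)] if $c>1$ then $\displaystyle\sigma_u^2\le\frac1{d_u}+\frac{2+o_\eta(1)}{c^2\ell}$;
\item[(iii)] if $\norm{u-v}\ge3Lr$ then
$\displaystyle R(u,v)\ge\frac1{d_u}+\frac1{d_v}+\frac8{\lambda^2}\ln\frac{\norm{u-v}}r-\frac{o_\eta(1)}\ell$.
\end{enumerate}
\end{theorem}

For lower bounds we must find many copies of a rare local configuration. Fix a constant $C\ge10$, and call an axis-parallel square of side $Cr$ a {\em plot}.

\begin{lemma}\label{lem:plots}
Let $\Acal$ be an event determined by the points in a plot, which has probability $p$ when the points form a Poisson process of intensity $n$. Consider at most $n$ families, each consisting of $m$ disjoint plots, where $mp/\ell\to\infty$. Then w.h.p.\ $\Acal$ occurs for $X_1,\dots,X_n$ in at least $mp/2$ plots of each family.
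\end{lemma}

\begin{prf}
For the Poisson process the failure probability is at most $ne^{-mp/8}$, by Chernoff's bound. Conditioning on there being exactly $n$ points multiplies this bound by $O(\sqrt n)$.
\end{prf}

For $k\ge1$, let $\Acal_k$ be the event that some vertex within $r/2$ of the centre of the plot has degree $k$ and has a neighbour at distance more than $r/8$. For the Poisson process, the expected number of such vertices is $\frac\lambda4(1-64^{-k})e^{-\lambda}\lambda^k/k!$. They form a clique, so there are never more than $k+1$ of them. Hence the probability $p_k$ of $\Acal_k$ satisfies
\begin{equation}\label{eq:pk}
p_k\ge\frac\lambda8\cdot\frac{e^{-\lambda}\lambda^k}{(k+1)!}.
\end{equation}
In the other direction, the binomial formula shows that in $G(n,r)$
\begin{equation}\label{eq:deg}
\Pee[d_{X_1}=k]\le2e^{-\lambda}\lambda^k/k!\qquad(0\le k\le\ell^2).
\end{equation}

We now deduce the main theorem, and prove Proposition~\ref{prop:struct} and Theorem~\ref{thm:det} afterwards.

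\vspace{11pt}
\begin{prf}[ of Theorem~\ref{thm:main}]
Put $g(a):=1-c+a-a\ln(a/c)$. Then $g\le g(c)=1$, and
\[
\varphi(c)/c=\max_{a>0}g(a)(1/a+2/c^2).
\]
By \pp4, Theorem~\ref{thm:det}(i) and~\eqref{eq:reduce}, it is enough to show that $M^2\sim2\varphi(c)/c$. Fix $\eps>0$, and take $\eta$ so small that the error terms in Theorem~\ref{thm:det}(ii) and (iii) are at most $\eps/\ell$.

{\bf Upper bound.} As no vertex is far, all degrees lie between $\eta\mu-1$ and $O(\ell)$. For $k=a\ell$ in this range, \eqref{eq:deg} shows that the expected number of vertices of degree $k$ is at most $n^{g(a)+o(1)}$. Put $\beta(a):=1/a+2/c^2+\eps$ and $t^2:=2(\varphi(c)/c+2\eps)$, so that $t^2/2\ge g(a)\beta(a)+\eps$. A vertex $u$ of degree $a\ell$ has $\sigma_u^2\le\beta(a)/\ell$, and therefore
\[
e^{-t^2/(2\sigma_u^2)}\le n^{-g(a)-\eps/\beta(a)}.
\]
Since $\beta(a)=O(1)$, Markov's inequality shows that the sum in~\eqref{eq:union} is at most $1$ w.h.p. Thus $M\le t+o(1)$.

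{\bf Lower bound.} Let $a$ attain the maximum. Fix $0<\theta<g(a)$ and an even integer $b\ge4$, and put $m:=\lfloor\theta\ell/(2\ln b)\rfloor$. Divide $\Tor$ into $b\times b$ equal squares, and keep those whose row and column numbers are both even. Repeat inside every kept square, for $m$ rounds in all. The final squares are the leaves of a $(b/2)^2$-ary tree of depth $m$. Two leaves whose last common ancestor has depth $j$ are at distance at least $b^{-j-1}$.

Each leaf has side at least $n^{-\theta/2}$, so it contains $n^{1-\theta-o(1)}$ disjoint plots. By~\eqref{eq:pk} we have $p_{\lfloor a\ell\rfloor}\ge n^{g(a)-1-o(1)}$. By Lemma~\ref{lem:plots}, w.h.p.\ we can therefore select a vertex of degree $\lfloor a\ell\rfloor$ in every leaf. If the leaves of two selected vertices $u,v$ have their last common ancestor at depth $j$, then $\norm{u-v}\ge3Lr$ and
\[
\ln(\norm{u-v}/r)\ge\ell/2-j\ln b-o(\ell)\ge(1-j/m)\ell/2-o(\ell).
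\]
With $V:=(1/a+2/c^2)/\ell$, Theorem~\ref{thm:det}(iii) gives
\begin{equation}\label{eq:compare}
R(u,v)+2\eps/\ell\ge2(1-j/m)V.
\end{equation}

Put independent $N(0,V/m)$ variables on the edges of the tree, and let $Z_u$ be their sum from the root to the leaf of $u$. The right side of~\eqref{eq:compare} is $\Ee(Z_u-Z_v)^2$. The left side is the corresponding quantity for $\gamma$ after an independent $N(0,\eps/\ell)$ variable has been added at each vertex. This addition increases the expected maximum by at most $\sqrt{2\eps}$.

On a $D$-ary tree with standard normal increments, the maximum of the branching random walk at depth $m$ is $(1+o(1))m\sqrt{2\ln D}$ almost surely~\cite{Big}, and by Gaussian concentration also in mean. The Sudakov--Fernique inequality now yields
\[
M+\sqrt{2\eps}\ge\Ee\max_uZ_u=\Big(2\theta\Big(\frac1a+\frac2{c^2}\Big)\frac{\ln(b/2)}{\ln b}\Big)^{1/2}+o(1).
\]
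It remains to let $\eps\to0$, $\theta\to g(a)$ and $b\to\infty$.
\end{prf}

The proof of Proposition~\ref{prop:struct} sets two estimates against each other. Sparse cells occupy little area, while cutting anything off from the sea takes a lot of area.

\begin{lemma}\label{lem:sparse}
For fixed $\alpha>0$, the expected number of sets of sparse cells with diameter at most $Lr$ and total area at least $\alpha\pi r^2$ is at most $n^{1-(1-\eta+\eta\ln\eta)c\alpha+o(1)}$.
\end{lemma}

\begin{prf}
There are at most $n2^{O(L^2)}=n^{1+o(1)}$ sets of cells of this diameter. The number $Z$ of vertices in a set of the given area is binomial with mean at least $\alpha\lambda$. If all its cells are sparse then $Z\le\eta\Ee Z$. By Chernoff's bound this has probability at most $\exp(-(1-\eta+\eta\ln\eta)\Ee Z)$.
\end{prf}

\begin{lemma}\label{lem:geom}
Let $A\subseteq\eR^2$ be compact and nonempty, and put $\alpha:=\area(A^{+1}\setminus A)$.
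\begin{enumerate}
\item[(i)] If $A$ has diameter at least $t$, where $0\le t\le1$, then $\alpha\ge(1+3t/5)\pi$.
\item[(ii)] $A$ can be covered by at most $2\alpha^2$ unit discs.
\item[(iii)] If $0<t<t'$ then $\area(A^{+t})\ge(t/t')^2\area(A^{+t'})$.
\end{enumerate}
\end{lemma}

\begin{prf}
For $\norm{y-z}=t\le1$ we have
\begin{equation}\label{eq:lune}
\area\big(B(y,1)\setminus B(z,1)\big)=\int_{-t/2}^{t/2}2\sqrt{1-w^2}\,dw\ge\frac{3\pi t}5,
\end{equation}
because the integral is concave in $t$ and equals $\pi/3+\sqrt3/2$ at $t=1$.

A line that meets $A$ meets $A^{+1}\setminus A$ in length at least $2$, as one sees by looking beyond its first and last points in $A$. A line that misses $A$ has its whole intersection with $A^{+1}$ inside $A^{+1}\setminus A$. Given $y,z\in A$, apply this to the lines perpendicular to $yz$. Each of them meets $B(y,1)\cup B(z,1)$ in length at most $2$. So $\alpha\ge\area(B(y,1)\cup B(z,1))$, and (i) follows.

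In the same way, a line passing within $1/2$ of $A$ meets $A^{+1}\setminus A$ in length at least $\sqrt3$. The projection of $A$ on either axis thus has at most $\alpha/\sqrt3$ points with mutual distances at least $1$. Hence $A$ is covered by at most $\alpha^2/3$ squares of side $2$, which gives (ii).

For (iii) we may assume, by approximation, that $A$ is finite. Inside the Voronoi cell of each $y\in A$, contraction towards $y$ by the factor $t/t'$ maps $A^{+t'}$ into $A^{+t}$.
\end{prf}

\begin{prf}[ of Proposition~\ref{prop:struct}]
We take the properties in turn.

\noindent{\bf Proof of \pp1:} The first assertion follows from Chernoff's bound. If $2m_0$ given cells are atypical, then $m_0$ of them deviate in the same direction, and the number of vertices in their union differs from its mean by more than $\eta m_0\mu$. This has probability at most $2\cdot4^{m_0}e^{-\eta^2m_0\mu/3}$, which is below $n^{-2}$ for a large constant $m_0$. There are $n^{1+o(1)}$ choices of $2m_0$ cells meeting a common disc of radius $Lr$. So w.h.p.\ every such disc meets fewer than $2m_0$ atypical cells.

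\noindent{\bf Proof of \pp2:} Start with the atypical cells as rectangles. As long as two rectangles are within distance $10r$, replace them by the smallest rectangle containing both. By induction, a rectangle formed from $j$ atypical cells has sides at most $(11j-10)r$. The first rectangle with $j\ge2m_0$ would have $j<4m_0$, and would fit in a disc of radius $Lr$. So no such rectangle appears, and we take the final rectangles as boxes.

The cells outside the boxes are typical, hence dense. A lattice path of cells can be diverted along the ring of cells around each box it meets. Thus the outside cells lie in one component of $\Dcal$. Every other component lies in a single box, so this one is the sea.

\noindent{\bf Proof of \pp3:} A box has $O(1)$ cells, so from any sea cell we can reach an outside cell in $O(1)$ steps of $\Dcal$. Two outside cells at distance $O(r)$ are joined by a diverted lattice path with $O(1)$ steps.

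\noindent{\bf Proof of \pp4 and \pp5:} Let $A\neq\emptyset$ be the union of the closed far cells in a box, and let $q$ be the cell of a point of $A^{+r'}\setminus A$. Then $q$ is close to a far cell, so it is not in the sea. It is not far, so it is close to a sea cell. Hence $q$ is sparse. By Lemma~\ref{lem:sparse}, w.h.p.\ every such $A$ satisfies
\[
\area(A^{+r'}\setminus A)\le(1/c+o_\eta(1))\,\pi(r')^2.
\]
After scaling, Lemma~\ref{lem:geom}(i) gives \pp4 and Lemma~\ref{lem:geom}(ii) gives \pp5.
\end{prf}

\begin{prf}[ of Theorem~\ref{thm:det}]
Let $W$ be the set of points within distance $3r$ of $u$ or of a box. By \pp1 and \pp2, $W$ occupies a fraction $O(L^{-2})$ of each square of side $Lr/2$. Treating distances below and above $2Lr$ separately, we get
\begin{equation}\label{eq:W}
\int_{W\setminus B(u,r)}\norm{y-u}^{-2}\,dy=O(\ln L+\ell/L^2)=o(\ell).
\end{equation}

For (i) and (ii), fix $f$ with $\Ecal(f)\le1$. By~\eqref{eq:dual} we must bound $|f(u)-\bar f|$. Let $\Ecal_w$ be the contribution to $\Ecal(f)$ of the edges at $w$. For distinct close dense cells $q,q'$ with vertices in $G^*$, Jensen's inequality gives
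\begin{equation}\label{eq:cells}
N_qN_{q'}(f_q-f_{q'})^2\le\sum_{w\in q,\,w'\in q'}(f(w)-f(w'))^2.
\end{equation}
Likewise, if the cell of a vertex $w$ of $G^*$ is close to the dense cell $q$, then
\begin{equation}\label{eq:attach}
(f(w)-f_q)^2\le\Ecal_w/(\eta\mu).
\end{equation}

\begin{claim}\label{clm:crude}
The sum of $(f_{q_1^*}-f_{q_2^*})^2$ over all close pairs of cells $q_1,q_2$ is $O(\ell^{-2})$. In particular, $F$ varies by $O(1/\ell)$ on any disc of radius $2r$.
\end{claim}

\begin{prf}[ of Claim~\ref{clm:crude}]
By~\eqref{eq:cells}, the sum over close pairs of sea cells is $O(\ell^{-2})$. For an arbitrary close pair, \pp2 and \pp3 provide a path in the sea from $q_1^*$ to $q_2^*$ with $O(1)$ edges. Each edge of the sea lies on $O(1)$ of these paths. The claim follows by applying Cauchy--Schwarz along each path.
\end{prf}

\begin{claim}\label{clm:bulk}
$\displaystyle|F(u)-\bar f|\le\Big(\frac{2+o_\eta(1)}{c^2\ell}\,(1-\Ecal_u)\Big)^{1/2}+o(\ell^{-1/2})$.
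\end{claim}

\begin{prf}[ of Claim~\ref{clm:bulk}]
Let $\tilde F$ be the convolution of $F$ with the probability density $2((r')^2-\norm z^2)_+/(\pi(r')^4)$. It is continuously differentiable, with
\[
\nabla\tilde F(y)=\frac4{\pi(r')^4}\int_{\norm z\le r'}z\,\big(F(y+z)-F(y)\big)\,dz.
\]
For a unit vector $e$ we have $\int_{\norm z\le r'}(z\cdot e)^2dz=\pi(r')^4/4$. So Cauchy--Schwarz gives
\begin{equation}\label{eq:grad}
\norm{\nabla\tilde F(y)}^2\le\frac4{\pi(r')^4}\int_{\norm z\le r'}\big(F(y+z)-F(y)\big)^2\,dz.
\end{equation}
The points $y$ and $y+z$ lie in close cells, so Claim~\ref{clm:crude} implies
\begin{equation}\label{eq:all}
\int_\Tor\norm{\nabla\tilde F}^2=O(\ell^{-2}).
\end{equation}
If $y\notin W$, then both cells are typical, lie in the sea and do not contain $u$. Integrate~\eqref{eq:grad} over these $y$ and use~\eqref{eq:cells}. Each unordered pair of cells occurs at most twice, so
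\begin{equation}\label{eq:good}
\int_{\Tor\setminus W}\norm{\nabla\tilde F}^2\le\frac4{\pi(r')^4}\cdot\frac{2s^4(1-\Ecal_u)}{(1-\eta)^2\mu^2}=(1+o_\eta(1))\frac{8\pi}{\lambda^2}(1-\Ecal_u).
\end{equation}

Let $\Phi(t)$ be the average of $\tilde F$ on the circle of radius $t$ about $u$. Claim~\ref{clm:crude} gives $|\Phi(r)-F(u)|=O(1/\ell)$. Since $\int\tilde F=\bar f$, the trace and Poincar\'e inequalities on $\Tor$, with~\eqref{eq:all}, give $|\Phi(1/4)-\bar f|=O(1/\ell)$. Finally,
\[
|\Phi(r)-\Phi(1/4)|\le\int_{r<\norm{y-u}<1/4}\frac{\norm{\nabla\tilde F(y)}}{2\pi\norm{y-u}}\,dy.
\]
We apply Cauchy--Schwarz separately inside and outside $W$. The part inside is $o(\ell^{-1/2})$, by~\eqref{eq:W} and~\eqref{eq:all}. The integral of $(2\pi\norm{y-u})^{-2}$ over the annulus is at most $\ell/(4\pi)$. By~\eqref{eq:good}, the square of the part outside is therefore at most $(2+o_\eta(1))\ell(1-\Ecal_u)/\lambda^2$.
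\end{prf}

If $u$ is not far then $|f(u)-F(u)|=O(\ell^{-1/2})$ by~\eqref{eq:attach}. With Claim~\ref{clm:bulk} this proves (i).

Now let $c>1$. No vertex is far, and $d_u\ge\eta\mu-1$. By~\eqref{eq:attach},
\[
\frac1{d_u}\sum_{w\in N(u)}(f(w)-F(w))^2\le\frac2{\eta\mu d_u}=O(\ell^{-2}),
\]
where $N(u)$ is the set of neighbours of $u$. By Claim~\ref{clm:crude}, the average of $f$ over $N(u)$ is thus $F(u)+O(1/\ell)$. This average differs from $f(u)$ by at most $(\Ecal_u/d_u)^{1/2}$. Hence
\[
|f(u)-\bar f|\le\Big(\frac{\Ecal_u}{d_u}\Big)^{1/2}+\Big(\frac{2+o_\eta(1)}{c^2\ell}(1-\Ecal_u)\Big)^{1/2}+o(\ell^{-1/2}),
\]
and (ii) follows from Cauchy--Schwarz.

For (iii), put $D:=\norm{u-v}/3$, so that $Lr\le D<1/4$, and define
\[
\chi_u(y):=\Big(\ln\frac D{\max(\norm{y-u},Lr)}\Big)_+ .
\]
Consider a vertex $w$ at distance $t$ from $u$, and let $e$ be the unit vector pointing from $u$ to $w$. The function $\chi_u$ is constant on the edges at $w$ unless $(L-1)r\le t\le D+r$. In that case every neighbour $w'$ satisfies
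\[
|\chi_u(w')-\chi_u(w)|\le\big(|(w'-w)\cdot e|+O(r/L)\big)/t.
\]
If $w$ is more than $2r$ from every box, then all cells meeting $B(w,r)$ are typical. The edges at $w$ then contribute at most
\[
\frac{(1+\eta)n}{t^2}\int_{\norm z\le(1+\eta)r}(|z\cdot e|+2\eta r)^2\,dz=(1+o_\eta(1))\frac{\lambda r^2}{4t^2}
\]
to $\Ecal(\chi_u)$. The sum of $t^{-2}$ over these $w$ is at most $(1+o_\eta(1))\,2\pi n\ln(D/r)$, again because their cells are typical. The edges at any other $w$ contribute $O(\ell r^2/t^2)$. By \pp1 and~\eqref{eq:W}, these contributions add up to $o(\ell^3)$. Every edge has been counted twice, so
\[
\Ecal(\chi_u)\le\tfrac14\lambda^2\ln(D/r)+o_\eta(1)\,\ell^3.
\]
The same holds for $\chi_v$. Now take
\[
f:=\frac{{\bf1}_{\{u\}}}{d_u}-\frac{{\bf1}_{\{v\}}}{d_v}+\frac4{\lambda^2}\chi_u-\frac4{\lambda^2}\chi_v.
\]
The four terms vary on disjoint sets of edges, so their energies add. By~\eqref{eq:dual},
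\[
R(u,v)\ge2(f(u)-f(v))-\Ecal(f)\ge\frac1{d_u}+\frac1{d_v}+\frac{16}{\lambda^2}\ln\frac D{Lr}-\frac8{\lambda^2}\ln\frac Dr-\frac{o_\eta(1)}\ell.
\]
Since $\ln L=o(\ell)$, this is (iii).
\end{prf}

\section{Extension to radii at and below the connectivity threshold}\label{sec:ext}

For $c\le1$ we will find that $M\to\infty$ while $\max_u\sigma_u=O(1)$, so that~\eqref{eq:reduce} applies. When $t\to\infty$, the vertices with $\sigma_u^2=O(1/\ell)$ contribute $o(1)$ to the sum in~\eqref{eq:union}, and we may ignore them. For the lower bounds, comparison with independent Gaussians suffices: if $N\to\infty$ vertices of $G^*$ have mutual resistances at least $2\beta$, then
\begin{equation}\label{eq:sudakov}
M^2\ge(2-o(1))\beta\ln N.
\end{equation}
We work throughout on the event that \pp1--\pp5 hold. Implied constants may now also depend on $\eps$.

\vspace{11pt}
\begin{prf}[ of Theorem~\ref{thm:window}]
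We have $h\to\infty$, and we must show that $M^2\sim2h$.

{\bf Upper bound.} Fix $\eps>0$ and put $J:=\lceil1/\eps\rceil$. Call a neighbour $w$ of $u$ {\em useful} if $\norm{u-w}>r/8$, or if $w$ has at least $J$ neighbours outside $B(u,r)$.

Let $u$ be far, with $k\ge1$ useful neighbours. Send flow $1/k$ from $u$ to each of them. From each one that lies within $r/8$ of $u$, pass the flow on in equal parts to $J$ neighbours outside $B(u,r)$. By \pp2 and \pp4, this unit flow ends at vertices that are not far. Its energy is at most $(1+1/J)/k$. So if $\Ecal(f)\le1$, then $f(u)$ is within $((1+\eps)/k)^{1/2}$ of a weighted average of $f$ over such vertices. By Theorem~\ref{thm:det}(i),
\[
\sigma_u\le\sqrt{(1+\eps)/k}+O(\ell^{-1/2}).
\]
Thus either $\sigma_u^2=O(1/\ell)$ or $\sigma_u^2\le(1+\eps)^2/k$. Moreover, the far vertices in a box form a clique. Every vertex of $G^*$ is therefore within two edges of a vertex that is not far, and has $\sigma_u^2\le2+o(1)$.

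Let $U_k$ be the number of vertices with degree between $1$ and $\ell^2$ that have exactly $k$ useful neighbours.

\begin{claim}\label{clm:count}
$\Ee U_0=O(e^{-x}/\lambda)$, and $\Ee U_k=O(e^{-x}\lambda^k/k!)$ uniformly in $k\ge1$.
\end{claim}

\begin{prf}[ of Claim~\ref{clm:count}]
By~\eqref{eq:deg}, vertices all of whose neighbours are useful contribute at most $2e^{-x}\lambda^k/k!$ to $\Ee U_k$, and nothing to $U_0$. Next condition on a vertex $u$ having $k+j\le\ell^2$ neighbours, where $j\ge1$, and specify $j$ of them. The farthest of these, say $w$, is at distance $tr$ from $u$, where $t$ has density $2jt^{2j-1}$. Given the positions of all neighbours, the number $Z$ of vertices in $B(w,r)\setminus B(u,r)$ is binomial, with mean at least $\lambda t/2$ by~\eqref{eq:lune}. So $\Pee[Z<J]\le2^J\Ee2^{-Z}\le2^Je^{-\lambda t/4}$. If $w$ is not useful then $t\le1/8$ and $Z<J$. The remaining contribution to $\Ee U_k$ is therefore at most
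\[
2e^{-x}\frac{\lambda^k}{k!}\sum_{j\ge1}\frac{\lambda^j}{j!}\int_0^{1/8}2jt^{2j-1}2^Je^{-\lambda t/4}\,dt
=2^{J+1}e^{-x}\frac{\lambda^k}{k!}\int_0^{1/8}2\lambda t\,e^{\lambda t^2-\lambda t/4}\,dt.
\]
The last integral is $O(1/\lambda)$, since $t^2\le t/8$.
\end{prf}

Take $t^2:=2(1+\eps)^3h$ in~\eqref{eq:union}, and put $z:=\lambda e^{-(1+\eps)h}$. Up to $o(1)$, the sum there is at most $U_0e^{-(1+\eps)h/2}+\sum_{k\ge1}U_ke^{-(1+\eps)hk}$. This has expectation
\[
O\big(e^{-x-(1+\eps)h/2}/\lambda\big)+O\big(e^{-x}(e^z-1)\big).
\]
The first term is $o(1)$, because $h\ge-2x-2\ln\ell$ for all $x$. If $x\ge0$ then $z=o(1+x)$. If $x<0$ then $h\ge\ln\ell-x$, and so $z=o(e^x)$. In both cases the second term is $o(1)$. Hence $M\le t+O(1)$ w.h.p.

{\bf Lower bound.} We apply Lemma~\ref{lem:plots} to one family of $\Theta(n/\lambda)$ disjoint plots. A vertex witnessing $\Acal_k$ lies in $G^*$, since by \pp4 it cannot be far together with its distant neighbour. Witnesses in different plots are nonadjacent, so their mutual resistances are at least $2/k$. By~\eqref{eq:pk} we obtain $N=\Omega(e^{-x}\lambda^k/(k+1)!)$ witnesses, provided this quantity grows faster than $\ell$. We distinguish three cases.

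If $x\ge-\sqrt{\ln\ell}$, take $k:=2+\lceil\max(x,0)\rceil$. Then $2\le k=o(\ell)$, and the quantity above is at least $(\ell/(Ck))^k=\Omega(\ell^2)$ for some constant $C$. So $(\ln N)/k\ge(1-o(1))h$.

If $-3\ln\ell\le x<-\sqrt{\ln\ell}$, take $k:=1$. Then $N=\Omega(e^{-x}\ell)=\Omega(e^h)$.

If $x<-3\ln\ell$, we use a different event. It asks for a vertex $v$ within $r/2$ of the centre of the plot whose only neighbour $u$ satisfies $r/\lambda\le\norm{u-v}\le2r/\lambda$ and has exactly one further neighbour $w$. There is at most one such $v$. By~\eqref{eq:lune}, the Poisson probability of the event is at least
\[
\frac\lambda4\cdot\frac3\lambda\cdot\frac35\,e^{-\lambda-O(1)}=\Omega(e^{-\lambda}).
\]
Since $e^{-x}/\ell=e^{h/2}\ge\ell^2$, we obtain $N=\Omega(e^{h/2})$ such vertices $v$. They lie in $G^*$, because $v$ and $w$ are nonadjacent and so cannot both be far. Their mutual resistances are at least $4$.

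In each case~\eqref{eq:sudakov} gives $M^2\ge(2-o(1))h$.
\end{prf}

\begin{prf}[ of Corollary~\ref{cor:hit}]
Let $r_\pm$ be the radii with $x=\pm x_0$, where $x_0$ is fixed. Penrose~\cite{Pen} showed that $\pi n\rho_n^2-\ln n$ converges in distribution. So $r_-<\rho_n\le r_+$ with probability as close to $1$ as we wish, if $x_0$ is large.

Let $N$ be the number of vertices outside $G^*(n,r_-)$. At radius $r_-$ they have no useful neighbours, so $N$ is bounded in probability by~\eqref{eq:deg} and Claim~\ref{clm:count}. In $G(n,\rho_n)$ they are joined to $G^*(n,r_-)$ by a forest with $N$ edges. Along each edge, the increment of the free field has variance at most $1$. Adding edges does not increase resistances, so the Sudakov--Fernique inequality gives
\[
M(G(n,r_+))\le M(G(n,\rho_n))\le M(G^*(n,r_-))+N.
\]
Both bounds are $\sim\sqrt{2\ln\ell}$. In $G(n,\rho_n)$ all resistances are at most $N+O(1)$, and the number of edges is $\sim n\ell/2$. Theorem~\ref{thm:zhai} completes the proof.
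\end{prf}

\begin{prf}[ of Theorem~\ref{thm:below}]
We begin with the assertions about $\psi$. Given a $k$-trap $K$, delete the $k$th bridge of its path and let $A$ be the component of $v_0$. Then $A$ is compact, and $A^{+1}\setminus A$ meets $K$ in a single point. The first $k-1$ bridges lie in $A$, so $A$ contains $\lceil k/2\rceil$ pairwise nonadjacent points. Lemma~\ref{lem:geom} now shows that $a_k\ge1$ for all $k$, that $a_k\ge8/5$ for $k\ge3$, and that $a_k\to\infty$. On the other hand, the points $(0,0)$, $(2\delta,0)$, $(1+\delta,0)$ together with $\{y:\norm y\ge1+3\delta\}$ form a $2$-trap for small $\delta>0$. So $a_1=a_2=1$, and the assertions about $\psi$ follow. It remains to prove that $M^2\sim2\ell\psi(c)/c$.

{\bf Lower bound.} Let $k$ attain the maximum. Fix a small $\eps>0$ and a $k$-trap $K$ whose complement has area less than $(a_k+\eps)\pi$. Delete $k$ bridges of its path. Let $K_0,\dots,K_{k-1}$ be the components containing the finite pieces of the path, and let $K_k$ be the rest of $K$. Components are relatively open in $K$, so these sets are closed, and all but $K_k$ are bounded. The ends of the $k$ bridges are isolated points of $K$, since otherwise a bridge would lie in a triangle. By compactness there is $\delta>0$ such that points of different $K_i$ are more than $1+2\delta$ apart, unless they are the two ends of one of these bridges.

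Choose $v_m$ beyond these bridges, with $r(\norm{v_m-v_0}-1)$ larger than the bound on the diameter of a box. Decrease $\delta$ so that the discs $B(v_i,\delta)$, $i\le m$, are disjoint, the first $m$ edges of the path are shorter than $1-2\delta$, and $(m+1)\delta^2<\eps$. Scale the picture by $r$ and place it in the middle of a sufficiently large plot. Consider the event that each of these discs contains exactly one vertex and that no other vertex lies in the complement of $K$. Its Poisson probability is at least $e^{-(a_k+2\eps)\lambda}$.

When this event occurs, the vertex near $v_0$ has a component too wide for a box, so it lies in $G^*$. It is separated from the outside of the plot by $k$ bridges of $G$. By Lemma~\ref{lem:plots}, w.h.p.\ there are $n^{1-ca_k-3\eps}$ such vertices, with mutual resistances at least $2k$. Now apply~\eqref{eq:sudakov}.

{\bf Upper bound.} Say that a vertex is {\em attached} to a component of $\Dcal$ if its cell is close to a cell of that component. Give the edges of $G$ length $1$. Add a node for each component of $\Dcal$, joined by edges of length $0$ to the vertices attached to it. The {\em depth} of a vertex or component is its distance from the node of the sea. Vertices of $G^*$ have finite depth, and vertices of positive depth are far.

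Let $u$ have finite depth $k$, and follow a shortest path from $u$ as far as the first vertex that is not far. Before that vertex it stays in one box, so it uses $k$ edges of $G$ and $O(1)$ islands. Each island has $O(1)$ cells. If $\Ecal(f)\le1$, then by~\eqref{eq:cells} and~\eqref{eq:attach} the values of $f$ at two vertices attached to the same island differ by $O(\ell^{-1/2})$. With Theorem~\ref{thm:det}(i) we get
\begin{equation}\label{eq:depth}
\sigma_u\le\sqrt k+O(\ell^{-1/2}).
\end{equation}

\begin{claim}\label{clm:trap}
If a box $Q$ contains a vertex $u$ of finite depth $k\ge1$, then $k\le k_0$, where $k_0$ depends only on $c$. Moreover, the sparse cells of $Q$ have total area at least $(a_k-o_\eta(1))\pi r^2$.
\end{claim}

\begin{prf}[ of Claim~\ref{clm:trap}]
Lift a neighbourhood of $Q$ to the plane, and scale so that $r=1$. Let $A$ be the union of the closed far cells of $Q$.

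There is a walk in $G$ from $u$ to the outside of $Q$ along which the depth never increases. Indeed, we can follow a shortest path to the node of the sea, cross each island through the vertices in its cells, and then continue through the sea. Let $P$ be such a walk with the fewest edges. It is an induced path ending at depth $0$. For each $1\le i\le k$, exactly one of its edges goes from depth $i$ to depth $i-1$. Almost surely all its edges are shorter than $1$. At least $k$ of its vertices lie in $A$, and an induced path has boundedly many vertices in a unit disc. So \pp5 gives $k\le k_0$.

Let $S$ be the union of the closed dense cells of $Q$ and the closure of $\eR^2\setminus Q$. We give each point of $S\cup P$ a {\em level}. A vertex of $P$ has its depth as its level, and points outside $Q$ have level $0$. A point in a dense cell has the depth of its component, or $k$ if that is smaller. These rules agree where they overlap. Points within distance $1-2\eta$ lie in close cells, so a point of $S$ is more than $1-2\eta$ from every point of $S\cup P$ with a different level.

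Let $Z_i$ be the set of points of $S\cup P$ whose level is not $i$. For each $i$, remove from $S$ the points of level $i$ at distance less than $1+\eta$ from $Z_i$. Let $K$ consist of the remaining points and the vertices of $P$. This set is closed and has bounded complement. In the graph on $K$, the only edges between different levels are the $k$ edges of $P$ mentioned above, so they are bridges. All points of positive level lie in $A$, which is more than $1-2\eta$ from the outside of $Q$. We can therefore prolong $P$ to infinity within $K$, by steps of length $1/2$ directly away from a side of $Q$. Hence $K$ is a $k$-trap.

It remains to bound the removed area. A removed point of level $i$ is within distance $2$ of $A$, and its distance from $Z_i$ lies between $1-2\eta$ and $1+\eta$. For each of the $C_0$ unit discs covering $A$, apply Lemma~\ref{lem:geom}(iii) to the part of $Z_i$ in the concentric disc of radius $5$. This shows that the removed area is at most an absolute constant times $C_0(k_0+1)\eta$. The rest of $\eR^2\setminus K$ is covered by the sparse cells of $Q$, and the claim follows from the definition of $a_k$.
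\end{prf}

A box contains $O(\ell)$ vertices. By Claim~\ref{clm:trap} and Lemma~\ref{lem:sparse}, w.h.p.\ there are thus at most $n^{1-ca_k+o_\eta(1)}$ vertices of depth $k$, for each $1\le k\le k_0$. Take $t^2:=2\ell(\psi(c)/c+\eps)$. By~\eqref{eq:depth}, the sum in~\eqref{eq:union} is at most
\[
o(1)+\sum_{k=1}^{k_0}n^{1-ca_k-(\psi(c)/c+\eps)/k+o_\eta(1)}\le o(1)+k_0n^{-\eps/k_0+o_\eta(1)}.
\]
Since $k_0$ does not depend on $\eta$, this tends to zero for small $\eta$. Hence $M\le t+O(1)$ w.h.p.
\end{prf}

\section{Concluding remarks}

We have found the asymptotic cover time whenever the average degree has order $\ln n$. By Theorem~\ref{thm:zhai}, the same asymptotics hold in probability for the actual number of steps that the walk takes, from any starting vertex.

The formula $\psi(c)=2c(1-c)$ does not hold for all $c<1$. Take five points on a line, at positions $-2\delta$, $0$, $1-\delta$, $1+\delta$ and $2$. Add all points of the plane at distance at least $1+\delta$ from the first four. The result is a $4$-trap, and letting $\delta\to0$ gives $a_4\le4/3+\sqrt3/(2\pi)$. Consequently $\psi(c)>2c(1-c)$ for $c\le0.45$.

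\begin{question}
What are the numbers $a_k$, and for which $c$ is $\psi(c)=2c(1-c)$?
\end{question}

Like Cooper and Frieze, we have worked on the torus. In the unit square, vertices near the boundary have smaller degrees and a larger resistance to the bulk, but there are fewer of them. Our proof does not address this competition.

\begin{question}
Does Theorem~\ref{thm:main} hold in the unit square with the same function $\varphi$?
\end{question}

\end{document}
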